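\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}

\begin{document}

\begin{center}
{\bf There Is No Squeezing Out of It:\\
Renormalizability versus a Real Metric, in Every State}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
ABSTRACT
\end{center}
Woodard has argued that higher derivative gravity can be renormalized only at
the cost of a real metric. He compared two vacua of a free oscillator, and later
no-go results also fix the state of the ghost. I prove the claim without that
restriction. Consider any quantization whose commutator is given by the retarded
response, on any spatially flat cosmological background, in any state of the
metric. Either a real, gauge invariant observable has a negative mean square, or
the lowest order probability for creating a pair of particles in a finite time
has a cubic divergence which no counterterm removes. A similar alternative holds
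for an exact flat space response which falls like $p^{-2N}$, up to logarithms,
with $1<N<5$. For Gaussian states the first option produces imaginary values of
the metric in the classical limit. I also find the sharp limit on the
fluctuations of a positive norm metric. At large wave number $k$, its tensor
power averaged over a time $T$ is at least $kT/\sqrt{3}$ times that of Stelle's
vacuum, and this bound is attained.

\section{A Question about Loopholes}

{\it Could higher derivative gravity be renormalizable, and still have a real
metric, if we chose its state more cleverly?} The theory in question is,
\begin{equation}
\mathcal{L} = \Bigl[ \frac{R - 2\Lambda}{16\pi G} + \frac{\alpha}{2} R^2 +
\frac{\beta}{2} C^{\rho\sigma\mu\nu} C_{\rho\sigma\mu\nu} \Bigr] \sqrt{-g}
\qquad , \qquad \beta \neq 0 \; . \label{L}
\end{equation}
Stelle's proof of renormalizability \cite{Stelle} uses a quantization with
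negative norms. Woodard \cite{Woodard} objected that it gives real quantities
negative squares, so that its classical limit cannot describe a real metric. He
also asserted that the signs are unavoidable. His evidence is a comparison of two
vacua of a quadratic oscillator. The negative norm vacuum has a propagator which
can be Wick rotated, and the negative energy vacuum does not. (See also
\cite{SalvioReview}.)

The case against the second vacuum is now strong. Propagators with mismatched
$i\epsilon$ prescriptions produce nonlocal divergences \cite{Aglietti,AnselmiFW}.
The vacuum decays at an infinite rate \cite{Cline}, and in four dimensions a
finite age does not cure this for local interactions \cite{Garriga}. Gross et al.\
\cite{Gross} asked whether the infinity might be an overcounting of boosts.
Strumia \cite{Strumia} has answered that an ordinary particle at rest has the same
problem. All these calculations begin with the ghost modes empty. The closest
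general theorem I know is Matsui's \cite{Matsui}: positivity, causal response and
a zero temperature fluctuation-dissipation relation together forbid a softened
force. It assumes a Lorentz invariant Gaussian vacuum built from ordinary mass
shells.

This leaves a loophole. A theory with negative energies has no ground state, so
nothing obliges us to leave the ghost modes empty. States which are squeezed at
arbitrarily high momentum give inequivalent quantizations, with different
ultraviolet behavior. They also help. The commutators of the graviton and the
ghost nearly cancel, as for the paired oscillators used to evade back-action in
precision measurement \cite{Tsang}, so their fluctuations can be made to nearly
cancel without any negative norms. We will see that squeezing lowers the tensor
power from $1/k$ to $1/k^2$. Stelle's vacuum has $1/k^3$.

I will show that the loophole cannot be used:
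\begin{itemize}
\item{{\it In no state is the metric real and the perturbation series finite.} The
state need not be Gaussian, stationary, homogeneous or Lorentz invariant. The
ghost may be massive, tachyonic or degenerate with the graviton.}
\item{{\it For Gaussian states, the failure of reality survives at $\hbar = 0$.}}
\item{{\it The $1/k^2$ law is optimal}, and its best coefficient can be computed.}
\end{itemize}
The basic tool, that a commutator bounds noise from below, is standard in quantum
measurement theory \cite{Caves,Clerk}. Fewster and Verch \cite{Fewster} used the
finiteness of fluctuations to constrain the states of an ordinary scalar field.
The new step is to show that, over any finite time, the commutator of a softened
theory is indefinite at a definite strength, and that pair creation detects its
negative part.

Section 2 states the assumptions and computes the commutator. Section 3 proves
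the first two claims and Section 4 proves the third. Section 5 explains what the
results do and do not exclude.

\section{What All Quantizations Share}

\subsection{What Is Being Assumed}

Set $c=1$, let $t$ be conformal time, and write the background metric as
$a^2(t)\eta_{\mu\nu}$ and its perturbation as $a^2 h_{\mu\nu}$. Let
$e_{ij}(\vec{k})$ be the transverse-traceless polarization of helicity $+2$, with
$e^*_{ij} e_{ij} = 1$. The tensor amplitude,
\begin{equation}
h(t,\vec{k}) \equiv e^*_{ij}(\vec{k}) \int \! d^3x \, e^{-i\vec{k}\cdot\vec{x}} \,
h_{ij}(t,\vec{x}) \; , \label{hdef}
\end{equation}
is invariant under linearized coordinate transformations. Everything below takes
place within a bounded time interval $I$ of length $T$. Brackets
$(\phi,\phi')$ denote the inner product of $L^2(I)$, and all asymptotic statements
are for large $k \equiv \Vert\vec{k}\Vert$ at fixed $I$.

By a quantization and a state I mean any Hermitian expectation functional
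$\langle \cdots \rangle$, possibly indefinite. Its two-point function should be
finite for smooth test functions of compact support in $t$ and $\vec{k}$. Two
conditions will be imposed on it.

The first says that the metric responds to sources causally. Let $G_k(t,t')$ be
the retarded response of (\ref{hdef}) to a transverse-traceless source.
\begin{itemize}
\item[(C)]{The commutator is given by the Kubo formula,
\begin{align}
\Bigl\langle \bigl[ h(t,\vec{k}), h^{\dagger}(t',\vec{k}') \bigr] \Bigr\rangle &=
(2\pi)^3 \delta^3(\vec{k} - \vec{k}') \, \hbar K_k(t,t') \; , \nonumber \\
K_k(t,t') &\equiv -i \bigl[ G_k(t,t') - G_k(t',t) \bigr] \; . \label{C}
\end{align}}
\end{itemize}
In the linearized theory this is just the canonical commutation relation. It holds
in every state, whatever the signs of the norms.

The second condition is Woodard's test of reality. It is weaker than positivity of
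the norm.
\begin{itemize}
\item[(R)]{$\langle X^2 \rangle \geq 0$ for every $X = \int d^4x \, g^{ij} h_{ij}$
with a real, transverse-traceless test tensor $g^{ij}$.}
\end{itemize}

Only one property of the response will be needed. For every
$\phi \in C_c^{\infty}(I)$,
\begin{equation}
\Bigl( \phi e^{-ikt} , K_k \, \phi e^{-ikt} \Bigr) = \varepsilon_k \Bigl[
(\phi, \kappa_N \phi) + o(1) \Bigr] \quad , \quad
\kappa_N(t,t') \equiv \frac{[i(t-t')]^{N-1}}{\Gamma(N)} \; , \label{E}
\end{equation}
where $N > 1$, the power has its principal value, and $\varepsilon_k$ is a real,
nonzero multiple of $k^{-N}$, possibly times a power of $\ln k$. The next two
subsections derive (\ref{E}).

The important feature of $\kappa_N$ is that {\it it takes both signs on $L^2(U)$,
for every nonempty open $U \subset I$.} To see this, pick distinct $t_1,t_2 \in U$.
The Hermitian matrix $\kappa_N(t_i,t_j)$ has zero diagonal, so its eigenvalues are
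$\pm \vert t_1 - t_2\vert^{N-1}/\Gamma(N)$. The kernel is continuous, so narrow
bumps at $t_1$ and $t_2$ realize both signs. General relativity has $N=1$ and
$\kappa_1 = 1$, which is never negative.

\subsection{The Response on a Cosmological Background}

Take any smooth, spatially flat cosmological solution of (\ref{L}), allowing
sources such as an inflaton which carry no tensor stress. Write
$g_{ij} = a^2 [e^h]_{ij}$ with $h_{ij}$ transverse and traceless. Then
$\sqrt{-g}$ is unperturbed, $R$ changes only at second order, and the Weyl term
does not depend on $a$. Up to total derivatives the quadratic Lagrangian is,
\begin{equation}
\mathcal{L}_2 = \frac{\mu}{2} \Bigl[ \dot{h}_{ij} \dot{h}_{ij} - \partial_l h_{ij}
\partial_l h_{ij} \Bigr] - \frac{b}{2} \bigl( \ddot{h}_{ij} - \nabla^2 h_{ij}
\bigr)^2 \; ,
\end{equation}
where $b \equiv -\beta/2$ and $\mu(t) \equiv \frac12 a^2 (\frac1{16\pi G} +
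\alpha R)$. On flat space the ghost mass is $M^2 = \mu/b$. I assume nothing about
the signs of $\mu$ and $b$, and $\mu$ may vanish.

The response $q(t) = G_k(t,t')$ obeys,
\begin{equation}
b \bigl(\partial_t^2 + k^2\bigr)^2 q + \partial_t (\mu \dot{q}) + \mu k^2 q =
\delta(t - t') \; . \label{eom}
\end{equation}
Set $y \equiv \ddot{q} + k^2 q$ and $\tau \equiv t - t'$. For $\tau > 0$, equation
(\ref{eom}) is equivalent to,
\begin{align}
q(t) &= \int_{t'}^{t} \!\! du \, \frac{\sin[k(t-u)]}{k} \, y(u) \; , \label{qint} \\
y(t) &= \frac{\sin(k\tau)}{bk} - \int_{t'}^{t} \!\! du \, \frac{\sin[k(t-u)]}{bk}
\bigl[ \mu y + \dot{\mu} \dot{q} \bigr](u) \; . \label{yint}
\end{align}
Let $\Vert\cdot\Vert$ be the supremum on $I$. Equation (\ref{qint}) gives
$\Vert\dot{q}\Vert \leq T \Vert y \Vert$, and then (\ref{yint}) gives,
\begin{equation}
\Vert y \Vert \leq \frac1{\vert b\vert k} \Bigl[ 1 + T \bigl( \Vert\mu\Vert +
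T \Vert\dot{\mu}\Vert \bigr) \Vert y\Vert \Bigr] \; .
\end{equation}
Hence $\Vert y\Vert = O(1/k)$, and the integral in (\ref{yint}) is $O(k^{-2})$.
Substituting into (\ref{qint}) yields $q = -\tau\cos(k\tau)/2bk^2 + O(k^{-3})$.
Therefore, uniformly on $I \times I$,
\begin{equation}
K_k(t,t') = \varepsilon_k \, i\tau \Bigl[ e^{-ik\tau} + e^{ik\tau} \Bigr] +
O(k^{-3}) \qquad , \qquad \varepsilon_k = -\frac1{2\beta k^2} \; . \label{Kcosmo}
\end{equation}
On the left side of (\ref{E}) the first exponential cancels, and the second becomes
$e^{2ik\tau}$, whose contribution falls faster than any power. This proves
(\ref{E}) with $N=2$. The expansion history and Newton's constant have both dropped
out.

\subsection{The Response beyond Tree Order}

Now let the background be flat, and suppose the exact response is Lorentz
invariant,
\begin{equation}
G_k(t,t') = \int_{{\rm Im}\,\omega = \gamma} \frac{d\omega}{2\pi} \,
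e^{-i\omega(t-t')} \chi(\omega^2 - k^2) \; . \label{Gchi}
\end{equation}
Assume that $\chi(z) = \chi(z^*)^*$ is analytic away from the positive real axis
and a disk $\vert z\vert \leq z_0$. Assume also that, uniformly as
$\vert z\vert \to \infty$,
\begin{equation}
\chi(z) = Z \, (-z)^{-N} \bigl[ \ln(-z/m_0^2) \bigr]^r \, \bigl[1 + o(1)\bigr] \; ,
\label{chi}
\end{equation}
with $N>1$, $r$ and $Z \neq 0$ real. Anything may happen inside the disk, including
complex and tachyonic poles. Choose $\gamma^2 > z_0$. Because
$\vert\omega^2 - k^2\vert \geq ({\rm Im}\,\omega)^2$, the contour lies above all
singularities, and $G_k$ is real and retarded. The form (\ref{chi}) includes actions
with more derivatives, resummed matter loops \cite{Tomboulis}, and power law
scaling at a fixed point. In this setting (C) is an assumption about the state.

Put $g = \phi e^{-ikt}$ and $\omega = k + \zeta$. Then,
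\begin{equation}
(g, G_k g) = \int_{{\rm Im}\,\zeta = \gamma} \frac{d\zeta}{2\pi} \,
\chi\bigl( \zeta (2k + \zeta) \bigr) \int \! dt \, \phi^*(t) e^{-i\zeta t}
\int \! dt' \, \phi(t') e^{i\zeta t'} \; . \label{gGg}
\end{equation}
Define $\varepsilon_k \equiv Z (2k)^{-N} [\ln(k/m_0)]^r$. At fixed $\zeta$ the
ratio $\chi/\varepsilon_k$ tends to $(-\zeta)^{-N}$. The numbers $\vert\zeta\vert$
and $\vert 2k+\zeta\vert$ are each at least $\gamma$, and their sum is at least
$2k$, so,
\begin{equation}
\gamma k \leq \vert \zeta(2k+\zeta)\vert \leq \vert\zeta\vert
(2k + \vert\zeta\vert) \; .
\end{equation}
It follows that $\vert\chi/\varepsilon_k\vert$ is bounded by a constant times
$[\ln(2 + \vert\zeta\vert/\gamma)]^{\vert r\vert}$, uniformly for large $k$. The two
transforms of $\phi$ decrease rapidly along the contour, so dominated convergence
applies to (\ref{gGg}). Finally,
\begin{equation}
(-\zeta)^{-N} = e^{i\pi N/2} \int_0^{\infty} \!\! d\tau \, e^{i\zeta\tau} \,
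\frac{\tau^{N-1}}{\Gamma(N)} \; .
\end{equation}
Multiplying the limiting retarded kernel by $-i$ gives $(i\tau)^{N-1}/\Gamma(N)$ for
$\tau>0$. The advanced term in (\ref{C}) supplies its Hermitian conjugate for
$\tau<0$. This proves (\ref{E}).

The calculation shows why $\varepsilon_k$ is so large. During a time $T$, a mode of
wave number $k$ samples the response at $\vert p^2\vert \sim k/T$. Euclidean power
counting samples it at $\vert p^2\vert \sim k^2$.

\section{Why a Real Metric Cannot Be Renormalized}

\subsection{What Has to Be Finite}

Let $\sigma$ be a free scalar with its ordinary, positive energy quantization. On
flat space it may have any mass $m$. On a cosmological background take it massless
and conformally coupled, so that rescaling by $a$ reduces it to the flat space
field. Adding matter is not always necessary. For $\alpha > 0$ and $\Lambda = 0$, a
conformal transformation converts the $R^2$ term into a minimally coupled massive
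scalar \cite{Whitt}. It changes neither the Weyl term nor the tensor modes. Pure
quadratic gravity on flat space is therefore included.

Call a quantum of $\sigma$ {\it hard} if its wave number exceeds some fixed $E$. I
assume that no hard quanta are present initially. The other modes of $\sigma$ may be
in any state, and may be entangled with the metric.

Turn the coupling on and off with a real function $f \in C_c^{\infty}(I)$ which is
not identically zero. The first order evolution operator is,
\begin{equation}
S_1 = \frac{i}{2\hbar} \int \! d^4x \, f(t) \, h_{\mu\nu} T^{\mu\nu} \; . \label{S1}
\end{equation}
Let $\vert 0\rangle$ be the vacuum of the hard modes and $\vert\Xi\rangle$ a
normalized hard pair. Then $\mathcal{M} = \langle\Xi\vert S_1\vert 0\rangle$ is an
operator on the metric, and the lowest order probability of creating this pair is
$p = \langle \mathcal{M}^{\dagger}\mathcal{M}\rangle$. I will construct an
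orthonormal family $\vert\Xi_{\vec{n}}\rangle$, all localized near the same point,
and require only,
\begin{itemize}
\item[(F)]{$\sum_{\vec{n}} \vert p_{\vec{n}}\vert < \infty$.}
\end{itemize}
This is the sense in which I use the word ``renormalizable''. In the construction of
Epstein and Glaser \cite{Epstein} the interaction must be an operator-valued
distribution from the start. Counterterms modify time-ordered products of two or
more vertices. They do not modify $S_1$, or the ordinary product
$S_1^{\dagger} S_1$, so they cannot repair a violation of (F). For a homogeneous,
positive norm state the sum in (F) is at most a constant times the pair creation
probability per unit volume.

Consider pairs with total wave vector $\vec{k}$ and total frequency $k + \nu$. Set
$s = \nu(2k+\nu)$ and $v = \sqrt{1 - 4m^2/s}$, and let $\theta$ be the center of mass
angle with $\vec{k}$. The two quanta have transverse and longitudinal momenta,
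\begin{equation}
p_{\perp} = \tfrac12 v \sqrt{s} \, \sin\theta \qquad , \qquad
p_{\parallel} = \tfrac12 \bigl[ k \pm (k + \nu) v \cos\theta \bigr] \; .
\label{kin}
\end{equation}
The phase space measure, including the factor for identical particles, is
$\frac{v}{16\pi} \frac{d\Omega}{4\pi}$. The pair creation matrix element of
$\frac12 e_{ij} T^{ij}$ is a plane wave times $\hbar \, e_{ij} p_i p_j$, and
$\vert e_{ij} p_i p_j\vert = \frac12 p_{\perp}^2$.

Let $\vert\nu,\vec{k}\rangle$ be the state whose angular wave function is
$e_{ij} p_i p_j/\sqrt{\varrho}$ where both quanta are hard, and zero elsewhere. It is
delta normalized for the measure $d\nu \, d^3k/(2\pi)^4$ if,
\begin{equation}
\varrho = \frac{v}{16\pi} \int_{\rm hard} \frac{d\Omega}{4\pi} \,
\frac{p_{\perp}^4}{4} = \frac{s^2}{1920\pi} \bigl[1 + o(1)\bigr] \; . \label{rho}
\end{equation}
The limit is uniform for $\nu$ in compact subsets of $(0,\infty)$. Indeed $v \to 1$,
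the average of $\sin^4\theta$ is $\frac{8}{15}$, and (\ref{kin}) shows that the
excluded polar caps have vanishing solid angle. The coefficient is the familiar one
for gravitational particle production \cite{Zeldovich}.

The state $\vert\nu,\vec{k}\rangle$ has helicity two about $\vec{k}$. Only one
component of the stress tensor can therefore create it,
\begin{equation}
\bigl\langle \nu,\vec{k} \bigl\vert \tfrac12 T^{ij}(x) \bigr\vert 0 \bigr\rangle =
\hbar \sqrt{\varrho} \; e^*_{ij}(\vec{k}) \, e^{i(k+\nu)t - i\vec{k}\cdot\vec{x}}
\quad , \quad \bigl\langle \nu,\vec{k} \bigl\vert T^{0\mu}(x) \bigr\vert 0
\bigr\rangle = 0 \; . \label{Tmatrix}
\end{equation}
This tensor remains conserved when multiplied by $f(t)$. {\it Switching does not
spoil the gauge invariance of these amplitudes}, and the vector and scalar parts of
the metric do not enter them.

Now form wave packets. Fix a length $\ell$ and a smooth function $\psi(\vec{k})$,
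supported inside a cube of side $1/\ell$ and normalized for $d^3k/(2\pi)^3$. Set
$\psi_{\vec{n}}(\vec{k}) = \psi(\vec{k} - \vec{n})$. Here $\vec{n}$ runs over the
points of $\mathbb{Z}^3/\ell$ with $n \equiv \Vert\vec{n}\Vert$ large and
$n_z \geq n/2$, a region in which $e_{ij}$ can be chosen smooth. For a profile
$\xi \in C_c^{\infty}(0,\infty)$ normalized for $d\nu/2\pi$, define,
\begin{equation}
\vert\Xi_{\vec{n}}\rangle = \frac1{\sqrt{\mathcal{N}_{\vec{n}}}} \int \!
\frac{d\nu \, d^3k}{(2\pi)^4} \, \frac{2k\nu}{\sqrt{1920\pi\varrho}} \, \xi(\nu) \,
\psi_{\vec{n}}(\vec{k}) \, \vert\nu,\vec{k}\rangle \; . \label{Xi}
\end{equation}
By (\ref{rho}) the normalization constants obey $\mathcal{N}_{\vec{n}} \to 1$. The
states are orthogonal because their supports in $\vec{k}$ are disjoint.

Substituting (\ref{Tmatrix}) and (\ref{Xi}) into (\ref{S1}) gives the exact relation,
\begin{equation}
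1920\pi \, \mathcal{N}_{\vec{n}} \, p_{\vec{n}} = \bigl\langle A_{\vec{n}}^{\dagger}
A_{\vec{n}} \bigr\rangle \; , \label{pA}
\end{equation}
where,
\begin{align}
A_{\vec{n}} &\equiv \int \! \frac{d^3k}{(2\pi)^3} \, 2k \, \psi^*_{\vec{n}}(\vec{k})
\int \! dt \, \phi^*(t) \, e^{ikt} \, h(t,\vec{k}) \; , \label{A} \\
\phi(t) &\equiv f(t) \int_0^{\infty} \frac{d\nu}{2\pi} \, \nu \, \xi(\nu) \,
e^{-i\nu t} \; . \label{phi}
\end{align}
The test tensor of $A_{\vec{n}}/n$ falls faster than any power of
$\Vert\vec{x}\Vert$, uniformly in $\vec{n}$. A divergence of the sum in (F) is
therefore not a volume effect.

Condition (F) is easily met in the flat space vacuum of general relativity, and in
Stelle's vacuum. There $\langle A_{\vec{n}}^{\dagger} A_{\vec{n}}\rangle$ involves
the Fourier transform of $\phi$ only at frequencies of at least $2k$, so
$p_{\vec{n}}$ falls faster than any power of $n$.

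\subsection{Why It Is Not Finite}

Write $A_{\vec{n}} = X_{\vec{n}} + i Y_{\vec{n}}$, where $X_{\vec{n}}$ and
$Y_{\vec{n}}$ are real observables of the kind appearing in (R). The main result is
as follows.

\medskip
\noindent {\it Assume (C), with the response of Section 2.2 or of Section 2.3. For
every $f$ there are a profile $\xi$ and a constant $C > 0$ such that, in every
state,}
\begin{equation}
1920\pi \, \mathcal{N}_{\vec{n}} \, p_{\vec{n}} = \bigl\langle X_{\vec{n}}^2
\bigr\rangle + \bigl\langle Y_{\vec{n}}^2 \bigr\rangle + 2\hbar \, n^2
\vert\varepsilon_n\vert \bigl[ C + o(1) \bigr] \; . \label{main}
\end{equation}
{\it The last term does not depend on the state. If $1 < N < 5$, conditions (R) and
(F) cannot both hold.}
\medskip

To prove this, first note that the functions (\ref{phi}) are dense in $L^2(U)$ as
$\xi$ varies without normalization, where $U = \{t : f(t) \neq 0\}$. For if $u$ is
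orthogonal to all of them, then $\int dt \, u^* f e^{-i\nu t}$ vanishes for all
$\nu > 0$. This is an entire function of $\nu$, so it vanishes identically, and
$u = 0$ on $U$. The operator $\kappa_N$ is bounded and takes both signs on $L^2(U)$.
Hence there is a normalized $\xi$ for which,
\begin{equation}
C \equiv -{\rm sgn}(\varepsilon_k) \, (\phi,\kappa_N \phi) > 0 \; . \label{Cdef}
\end{equation}

Next use (\ref{C}) and (\ref{E}). On the support of $\psi_{\vec{n}}$ the ratio
$k^2\varepsilon_k/n^2\varepsilon_n$ tends uniformly to one, so,
\begin{align}
\bigl\langle [A_{\vec{n}}, A_{\vec{n}}^{\dagger}] \bigr\rangle &= \hbar \int \!
\frac{d^3k}{(2\pi)^3} \, 4k^2 \vert\psi_{\vec{n}}\vert^2 \Bigl( \phi e^{-ikt}, K_k \,
\phi e^{-ikt} \Bigr) \nonumber \\
&= -4\hbar \, n^2 \vert\varepsilon_n\vert \bigl[ C + o(1) \bigr] \; . \label{comm}
\end{align}
Equation (\ref{main}) follows from (\ref{pA}), (\ref{comm}) and the identity
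$A^{\dagger} A = X^2 + Y^2 - \frac12 [A, A^{\dagger}]$.

If (R) holds, the first two terms on the right of (\ref{main}) are nonnegative. The
sum up to a large cutoff then obeys,
\begin{equation}
\sum_{n < k_{\rm max}} p_{\vec{n}} \; \geq \; {\rm const} \times \ell^3 \,
k_{\rm max}^{5-N} \bigl[\ln(k_{\rm max}/m_0)\bigr]^r \; , \label{div}
\end{equation}
with a positive constant, and with $r=0$ for Section 2.2. This violates (F) for
$N<5$ and completes the proof.

Three consequences deserve comment.

First, we can say which observables fail when (F) holds. The series
$\sum n^2 \vert\varepsilon_n\vert$ diverges, so
$p_{\vec{n}}/n^2\vert\varepsilon_n\vert \to 0$ along a subsequence. Far enough along
it, either $X_{\vec{n}}$ or $Y_{\vec{n}}$ has a negative mean square. For the theory
(\ref{L}) we have $2n^2\vert\varepsilon_n\vert = 1/\vert\beta\vert$, and this happens
for {\it every} large $\vec{n}$. Unlike the square of $\int \dot{g}_{ij} dx^i dx^j$
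used in \cite{Woodard}, these quantities are smeared and gauge invariant. They exist
within every time interval, however short.

Second, the constant is explicit for the theory (\ref{L}) with the usual sign
$\beta<0$. In terms of the moments $\phi_j \equiv \int dt \, t^j \phi$ we have
$(\phi,\kappa_2\phi) = i(\phi_1^* \phi_0 - \phi_0^* \phi_1)$. As a form in $\xi$ this
has rank two, with one eigenvalue of each sign. Let
$F(\nu) \equiv \int dt \, f e^{-i\nu t}$. The function $f e^{-i\nu t}$ has moments $F$
and $iF'$, so the trace of the form is,
\begin{equation}
\int_0^{\infty} \frac{d\nu}{2\pi} \, \nu^2 \frac{d\vert F\vert^2}{d\nu} =
-\frac1{\pi} \int_0^{\infty} \!\! d\nu \, \nu \vert F(\nu)\vert^2 \; .
\end{equation}
The negative eigenvalue lies strictly below the trace. We can therefore choose $\xi$
so that every state obeying (R) has,
\begin{equation}
\liminf_{n\to\infty} \, p_{\vec{n}} \; \geq \; \frac{\hbar}{1920\pi^2
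\vert\beta\vert} \int_0^{\infty} \!\! d\nu \, \nu \vert F(\nu)\vert^2 \; .
\label{explicit}
\end{equation}
{\it Each mode, however short its wavelength, creates a pair with at least a fixed
probability.} The right side is unchanged by $f(t) \to f(t/\lambda)$, so slowing down
the whole process does not help. If all norms are positive, one can use
$\langle A A^{\dagger}\rangle \geq 0$ in place of (R), which doubles the bound.

Third, equation (\ref{main}) remains true for $N \geq 5$. The total probability might
then converge, but (R) still forces the moments $\sum n^j p_{\vec{n}}$ to diverge for
$j > N-5$.

\subsection{Why the Other Option Spoils the Classical Limit}

The negative term exposed by (\ref{main}) is of order $\hbar$, as is the one computed
in \cite{Woodard}. One might hope that it disappears classically. Salvio
\cite{SalvioDP} has in fact found that the effective action of an indefinite norm
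quantization reduces to the classical action. Superpositions show that the hope is
false, at least for Gaussian states of the linearized theory.

Let $\Psi$ be a Gaussian state with zero mean, whose two-point function is $\hbar$
times a fixed kernel obeying (C) and (F). Section 3.2 provides a real observable $X$
with $\langle X^2\rangle = -\hbar w$ and $w>0$. Hence
$\langle e^{zX}\rangle = e^{-\hbar w z^2/2}$ for complex $z$. The states
$e^{\pm ijX/\hbar}\Psi$ are displacements of $\Psi$ by two real classical solutions,
and in each of them $X \to 0$ as $\hbar \to 0$.

Now take their superposition $\Psi_j = \cos(jX/\hbar)\Psi$, with $j \neq 0$ fixed. Its
norm is $\frac12 (1 + e^{2j^2 w/\hbar})$, which is positive. Expanding $\cos^2$ in
exponentials gives,
\begin{equation}
\frac{\langle\Psi_j\vert e^{zX}\vert\Psi_j\rangle}{\langle\Psi_j\vert\Psi_j\rangle} =
e^{-\hbar w z^2/2} \; \frac{1 + e^{2j^2 w/\hbar}\cos(2jwz)}{1 + e^{2j^2 w/\hbar}}
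\; \longrightarrow \; \cos(2jwz) \; .
\end{equation}
The limit is the generating function of a variable which equals $\pm 2ijw$ with equal
probabilities. {\it A positive norm superposition of two real histories has a
classical limit in which the metric perturbation is imaginary.} In particular
$\langle X^2\rangle \to -4j^2w^2$, with no factor of $\hbar$. The cause is an overlap
which grows exponentially where it should decay, an effect Matsui noted for the
negative norm vacuum \cite{Matsui}. We now see that every such Gaussian state obeying
(F) has it.

\section{How Quiet a Real Metric Can Be}

It remains to find how much squeezing can accomplish. In this section all norms are
positive and the state is homogeneous, with a two-point function continuous in time.
Its tensor power $P$ is defined by,
\begin{equation}
\tfrac12 \Bigl\langle \bigl\{ h(t,\vec{k}), h^{\dagger}(t,\vec{k}') \bigr\}
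\Bigr\rangle = (2\pi)^3 \delta^3(\vec{k} - \vec{k}') \, P(t,\vec{k}) \; .
\end{equation}

\medskip
\noindent {\it For the linearized theory of Section 2.2, the minimum over all such
states of the time-averaged power is,}
\begin{equation}
\min \; \frac1{T} \int_I \! dt \, P(t,\vec{k}) = \frac{\hbar T}{2\sqrt{3} \,
\vert\beta\vert k^2} \Bigl[ 1 + O\bigl(k^{-1}\bigr) \Bigr] \; . \label{sharp}
\end{equation}
{\it A single Gaussian state of the tensor modes attains the minimum for all
$\vec{k}$.}
\medskip

To prove this, let $W(t,t')$ and $W'(t,t')$ be the kernels of
$\langle h(t) h^{\dagger}(t')\rangle$ and $\langle h^{\dagger}(t') h(t)\rangle$ at
fixed $\vec{k}$. Both are positive operators on $L^2(I)$, and $W - W' = \hbar K_k$.
Thus for any $g$,
\begin{equation}
\bigl( g, (W + W') g \bigr) \geq \hbar \, \bigl\vert (g, K_k g) \bigr\vert \; .
\label{noise}
\end{equation}
Summing over an eigenbasis of $K_k$ gives,
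\begin{equation}
2 \int_I \! dt \, P = {\rm Tr}\,(W + W') \geq \hbar \, {\rm Tr}\,\vert K_k\vert \; .
\label{trace}
\end{equation}

Equality holds for $W = \hbar K_+$ and $W' = \hbar K_-$, where $K_k = K_+ - K_-$ is
the decomposition into positive and negative parts. Antisymmetry of $K_k$ gives
$K_- = K_+^T$, as required for a Hermitian field. The eigenfunctions of $K_k$ with
nonzero eigenvalue solve the homogeneous form of (\ref{eom}), so $W$ extends to all
times and defines a Gaussian state. This is the Sorkin-Johnston construction
\cite{Johnston,Afshordi}, applied to a fourth order equation.

It remains to compute the trace. The kernel $K_k$ has rank at most four, and so does
the leading term of (\ref{Kcosmo}). The remainder therefore has rank at most eight,
and trace norm $O(k^{-3})$. Center $I$ on $t=0$, and set $u_0 = 1/\sqrt{T}$ and
$u_1 = t\sqrt{12/T^3}$. Then,
\begin{equation}
i(t - t') = \frac{i T^2}{\sqrt{12}} \Bigl[ u_1(t) u_0(t') - u_0(t) u_1(t') \Bigr] \; ,
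\end{equation}
whose nonzero eigenvalues are $\pm T^2/\sqrt{12}$. The four functions
$u_j e^{\pm ikt}$ are orthonormal up to $O(1/k)$, so each eigenvalue occurs twice in
(\ref{Kcosmo}). Hence,
\begin{equation}
{\rm Tr}\,\vert K_k\vert = \frac{4 T^2 \vert\varepsilon_k\vert}{\sqrt{12}}
\Bigl[1 + O\bigl(k^{-1}\bigr)\Bigr] = \frac{T^2}{\sqrt{3}\,\vert\beta\vert k^2}
\Bigl[1 + O\bigl(k^{-1}\bigr)\Bigr] \; ,
\end{equation}
which proves (\ref{sharp}).

Compare the two flat space vacua of \cite{Woodard}, for $\beta<0$. Their powers are
$\frac{\hbar}{2\mu} [k^{-1} \pm (k^2 + M^2)^{-1/2}]$. At large $k$,
\begin{center}
\begin{tabular}{lll}
State & Tensor power & $p_{\vec{n}}$ \\ \hline
Negative energy vacuum & $32\pi G\hbar/k$ & grows like $n$ \\
Quietest positive norm state & $\hbar T/(2\sqrt{3}\vert\beta\vert k^2)$ &
bounded above and below \\
Stelle's negative norm vacuum & $\hbar/(2\vert\beta\vert k^3)$ & falls faster than any power
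\end{tabular}
\end{center}
In the first row the ghost contributes
$\langle A^{\dagger} A\rangle \simeq 2\hbar n \vert\phi_0\vert^2/\mu$, and
$\phi_0 \neq 0$ by (\ref{Cdef}). In the second row the upper bound follows from
$\Vert W'\Vert \leq \hbar\,{\rm Tr}\,\vert K_k\vert = O(k^{-2})$. The cubic degree of
divergence in (\ref{div}) is therefore optimal for these final states.

The best positive norm state misses Stelle's power by the factor $kT/\sqrt{3}$. The
growth with $T$ has a simple origin. By (\ref{Kcosmo}), the envelope of a short wave
has the commutator of a free particle, and (\ref{sharp}) is the analog of the standard
quantum limit for monitoring a free mass \cite{Caves}.

The same argument applies to the response of Section 2.3. Use (\ref{noise}) with
$g = \phi e^{-ikt}$, for one normalized $\phi$ with $(\phi,\kappa_N\phi) \neq 0$, and
scale $\phi$ with $T$. For large $k$ this gives,
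\begin{equation}
\frac1{T} \int_I \! dt \, P \; \geq \; c_N \, \hbar \, T^{N-1}
\vert\varepsilon_k\vert \qquad , \qquad c_N > 0 \; .
\end{equation}
Euclidean power counting would improve the power from $k^{-1}$ to $k^{1-2N}$. {\it A
positive norm metric gets no further than $k^{-N}$, which is half of that gain.}

\section{Conclusions}

The conflict which Woodard found between two vacua belongs to the commutator, and so
no choice of state avoids it. Equation (\ref{main}) shows that a softened, retarded
response must be paid for, mode by mode, either by negative squares of real
observables or by pair creation. For the theory (\ref{L}) the second option is a cubic
divergence at lowest order. The first gives Gaussian states an imaginary classical
limit. Squeezing recovers one of the two powers of $k$ which separate the usual vacua,
and (\ref{sharp}) shows that it cannot recover more.

The result sorts the existing proposals. Those which keep Stelle's correlators and
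change the inner product or the probability rule \cite{Bender,SalvioDP,Bateman} give
up (R). Reversing the sign of $\beta$ so that there is no ground state \cite{Kumar}
does not evade the alternative, because no ground state was assumed. That proposal
must also give up one of (C), (R) and (F). Fakeons \cite{Piva}, and Strumia's hybrid
of fakeons with Lee-Wick boundary conditions \cite{Strumia}, give up the retarded
response. They are not excluded here.

There is also a conditional consequence for Asymptotic Safety. The background graviton
has anomalous dimension $-2$ at the fixed point \cite{Bonanno}, which corresponds to
$N=2$. If this propagator governs the response to conserved sources, with the
analyticity of Section 2.3, then (\ref{main}) applies to a spectator scalar. The
fluctuation graviton has been found to have a positive anomalous dimension
\cite{Bonanno,Fehre}. That corresponds to $N<1$, where the argument gives no
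obstruction.

Finally, the limits of the proof should be clear. It treats spatially flat
cosmological backgrounds, and only flat space beyond tree order. It assumes that the
hard modes of the scalar start out empty. It does not cover exponential form factors
or a Lorentz violating response. And (F) is a requirement of perturbation theory in
the scalar's coupling. A theory which has no such expansion, including the
nonperturbative general relativity contemplated in \cite{Woodard}, is not ruled out.

\end{document}
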